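\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Thresholds versus unions of spread sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractional expectation-threshold determines the threshold $p_c(\F)$ of an increasing family $\F\sub 2^X$ up to a logarithmic factor, which cannot be removed. We place it at the start of a sequence of lower bounds $q_k(\F)$, defined by unions of $k$ independent spread sets, and show that the logarithm is then divided by nearly $k$. In particular $p_c(\F)=(1+o(1))q_k(\F)$ for every $\F$ once $k\gg\log|X|\log\log|X|$, while $k\gg\log|X|$ is necessary. We also show that a $p$-random set is likely to contain $k$ disjoint members of any $q$-spread family of $\ell$-sets when $p=q(k+O(k^{2/3}\log 2k\ell))$. The usual argument needs $p$ of order $qk\log\ell$.
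\end{abstract}
\maketitle

\section{Introduction}

The main purpose of this paper is to strengthen the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} that $p_c(\F)=O(q_f(\F)\log\ell(\F))$ for every increasing family $\F$. That inequality is often tight, so to do better we must compare $p_c$ with something finer than $q_f$. We define below lower bounds $q_1(\F),q_2(\F),\ldots$, the first of which is $q_f(\F)$ up to a factor of 2, and prove the following.

\begin{theorem}\label{main}
There is a universal $K$ such that, for all finite $X$, increasing $\F\sub 2^X$, $k\ge1$ and $\eps\in(0,1]$,
\[
q_k(\F)\le p_c(\F)\le\left(1+\eps+\frac{K\log(2k)\log(2k|X|)}{\eps^2k}\right)q_k(\F).
\]
\end{theorem}

Thus $q_k$ determines every threshold up to a constant factor when $k\ge\log|X|\log\log|X|$, and asymptotically when $k$ is of larger order. For fixed $\eps$ and $k\le\log|X|$, the upper bound is best possible apart from the factor $K\log(2k)$.

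Theorem~\ref{main} follows from Theorem~\ref{union} below, whose case $k=1$ is the theorem of~\cite{FKNP} in its full form, with $\log\ell(\F)$. Our second result, Theorem~\ref{pack}, concerns disjoint members of $\F$.

\hd{Thresholds.}
Let $X_p$ contain each element of $X$ independently with probability $p$, and let $\mu_p$ be its law. For increasing $\F\ne\emptyset,2^X$, the \emph{threshold} $p_c(\F)$ is defined by $\mu_{p_c}(\F)=1/2$, and $\ell(\F)$ is the largest size of a minimal member (taken to be at least 2). The \emph{fractional expectation-threshold} $q_f(\F)$ is the largest $p$ for which some $g:2^X\to[0,\infty)$ has $\sum_{I\sub S}g(I)\ge1$ for all $S\in\F$ and $\sum_Ig(I)p^{|I|}\le1/2$.

The bound of~\cite{FKNP} was conjectured by Talagrand~\cite{Tal} as a relaxation of the Kahn--Kalai conjecture~\cite{KK}. Park and Pham~\cite{PP} then proved the latter, and Bell~\cite{Bell} found the optimal dependence on the error probability. More recently, the integral and fractional expectation-thresholds were shown to agree up to a constant factor~\cite{OAI1}, Shangguan~\cite{Sh} replaced $\ell(\F)$ by VC-dimension, and Campos and Cheng~\cite{CC} gave a container version. For general $\F$, all of these leave a logarithmic gap.

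\hd{Unions of spread sets.}
A random $S\sub X$ is \emph{$q$-spread} if $\pr(I\sub S)\le q^{|I|}$ for all $I\sub X$. Call $q\in[0,1]$ \emph{$k$-admissible} for $\F$ if there are independent $q$-spread sets $S_1,\ldots,S_k$ with $\pr(S_1\cup\cdots\cup S_k\in\F)\ge1/2$, and set
\[
q_k(\F)=\inf\{1-(1-q)^k:\ q\text{ is $k$-admissible for }\F\}.
\]
So $q_k$ is the threshold we get when $k$ independent copies of $X_q$ may be replaced by arbitrary independent $q$-spread sets. In particular $q_k(\F)\le p_c(\F)$. (This is not the ``$k$-threshold'' of~\cite{AHPT}.)

We have $q_f\le q_1\le2q_f$. The first inequality follows by taking the expectation of $\sum_{I\sub S_1}g(I)$. The second is Talagrand's observation that $\F$ supports a $2q_f(\F)$-spread measure~\cite[Proposition~1.5]{FKNP}.

For the sharpness of Theorem~\ref{main}, split $X$ into $m$ blocks of size $m$ and let $\F$ consist of the sets meeting every block. Then $p_c(\F)\sim(\log m)/m$. A random transversal is $(1/m)$-spread, so $q_k(\F)\le k/m$ and $p_c/q_k\ge(1-o(1))\log|X|/(2k)$.

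The next two theorems use the following setting.
\begin{equation}\label{setting}
\begin{gathered}
S_1,\ldots,S_k\text{ are independent $q$-spread subsets of }X,\\
\E|S_i|\le\ell\quad\text{and}\quad\pr(x\in S_i)\le a\le q\quad\text{for all }i,x,\\
\ell\ge1,\quad\eps\in(0,1],\quad\delta\in(0,1/2],\quad L=\log(16k\ell/\delta).
\end{gathered}
\end{equation}
One may always take $a=q$.

\begin{theorem}\label{union}
There is a universal $K$ such that, in the setting \eqref{setting}, with
\[
t=ka+\eps kq+K\eps^{-2}qL\log(2k)\quad\text{and}\quad p=1-e^{-t},
\]
every increasing $\F$ satisfies $\pr(S_1\cup\cdots\cup S_k\in\F)\le\mu_p(\F)+\delta$.
\end{theorem}

The best earlier bound we know is $t=O(kqL)$, for $\ell$-bounded $S_i$, which comes from applying~\cite{Bell} to the union. There is also a logarithm-free domination theorem of Fang and Wang~\cite{FW}, based on the method of Li~\cite{Li}, but it applies only after a constant fraction of the spread set has been deleted at random.

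\hd{Packings.}
The standard way to find $k$ disjoint members of a spread family is to split $X_p$ at random into $k$ parts and find one member in each~\cite{ALWZ,Rao,BCW}. This needs $p$ of order $qk\log\ell$, although counting elements suggests that about $qk$ should do.

\begin{theorem}\label{pack}
There is a universal $K$ for which the following holds. In the setting \eqref{setting}, let $\h_i$ be the support of $S_i$, and suppose $p\le1$ satisfies one of
\begin{enumerate}
\item[(i)] $p\ge q(k+Kk^{2/3}L)$;
\item[(ii)] $p\ge ka+\eps kq+Kq\sqrt{k/\eps}\,L$, where $kqL\le1/K$.
\end{enumerate}
Then with probability at least $1-\delta$, $X_p$ contains pairwise disjoint members of $\h_1,\ldots,\h_k$.
\end{theorem}

The case $k=1$ is again the theorem of~\cite{FKNP}. The leading term $qk$ in (i) is optimal, as random transversals show. We do not obtain the optimal error term in either theorem; see Conjecture~\ref{conj}.

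\hd{Organisation.}
Section~\ref{little} collects two inequalities and deduces Theorem~\ref{main} from Theorem~\ref{union}. The main lemma is proved in Section~\ref{ML} and is iterated in Section~\ref{peel}. Sections~\ref{PU} and~\ref{PP} contain the proofs of Theorems~\ref{union} and~\ref{pack}. Applications are in Section~\ref{apps} and open problems in Section~\ref{end}.

\section{Little things}\label{little}

\noindent\textbf{Usage.}
Logarithms are natural, $z_+=\max\{z,0\}$, and $C$ denotes an absolute constant that may change from line to line. We sometimes generate $X_p$ as $\{x:\xi_x\le p\}$, where the \emph{labels} $\xi_x$ are independent and uniform on $[0,1]$. Cutting $[0,p]$ into intervals of lengths $p_j$ then splits $X_p$ into disjoint sets with laws $\mu_{p_j}$.

\begin{lemma}\label{tail}
Let $Z$ be a sum of independent $[0,1]$-valued variables with $\E Z=\mu$, and let $\eps\in(0,1]$ and $L>0$. Then $\E(Z-z)_+\le\mu e^{-L}$ if either
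\begin{enumerate}
\item[(a)] $z\ge1+(1+\eps)\mu+2L/\eps$, or
\item[(b)] $z\ge3+2L/d$, where $d\ge1$ and $\mu\le2^{-d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=\sum Z_i$. Since $Z>z$ implies $Z-Z_i>z-1$, independence gives $\E(Z-z)_+\le\sum_i\E[Z_i\one_{Z>z}]\le\mu\,\pr(Z>z-1)$. Now use $\pr(Z>u)\le\exp[\mu(e^\eta-1)-\eta u]$, with $e^\eta=1+\eps$ for (a) and $e^\eta=2^d$ for (b).
\end{proof}

The next lemma is a variant of an inequality of Carlen, Lieb and Loss~\cite{CLL}.

\begin{lemma}\label{BL}
Let $I_1,\ldots,I_N$ be disjoint measurable subsets of $[0,1]$. Let $\xi^{(i)}$ be obtained from $(\xi_x)_{x\in X}$ by replacing each label outside $I_i$ by the symbol $*$. Then for bounded $f_i\ge0$,
\[
\E\prod_i f_i(\xi^{(i)})\le\prod_i\left(\E f_i(\xi^{(i)})^2\right)^{1/2}.
\]
\end{lemma}
\begin{proof}
Integrating one label at a time reduces this to $|X|=1$. By continuity and scaling we may assume $f_i(*)=1$. Replacing $f_i$ on $I_i$ by its mean $z_i$ preserves the left side and does not increase the right.

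Let $p_i=|I_i|$. Merge $I_1$ and $I_2$ into one set, with value $z=(p_1z_1+p_2z_2)/(p_1+p_2)$. The left side is again unchanged, and the right does not increase, because
\begin{multline*}
(1+p_1(z_1^2-1))(1+p_2(z_2^2-1))-(1+(p_1+p_2)(z^2-1))\\
=p_1p_2\left[\frac{(z_1-z_2)^2}{p_1+p_2}+(z_1^2-1)(z_2^2-1)\right]\ge p_1p_2(z_1z_2-1)^2.
\end{multline*}
Repeating, we reach $N=1$, which is Cauchy--Schwarz.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{main} from Theorem~\ref{union}]
Let $q$ be $k$-admissible. Apply Theorem~\ref{union} with $a=q$, $\ell=|X|$ and $\delta=1/(8k)$. This gives $1-\mu_p(\F)\le1/2+\delta$ for $p=1-e^{-\beta kq}$, where
\[
\beta=1+\eps+C\eps^{-2}k^{-1}\log(2k)\log(2k|X|).
\]
We use the standard fact that $\mu_{u^\gamma}(\mathcal A)\le\mu_u(\mathcal A)^\gamma$ for increasing $\mathcal A$ and $\gamma\ge1$~\cite[Theorem~2.38]{Gr}. Take $\mathcal A=\{A:X\sm A\notin\F\}$, $u=1-p$ and $\gamma=1+1/k$. Since $(1/2+\delta)^\gamma\le1/2$, we get
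\[
p_c(\F)\le1-e^{-\gamma\beta kq}\le\gamma\beta(1-e^{-kq})\le\gamma\beta\left(1-(1-q)^k\right).
\]
The factor $\gamma$ is absorbed by increasing $C$.
\end{proof}

\section{Main Lemma}\label{ML}

From now on $s=2^8q$, and we assume $s\le1/2$. In this section $T$ is $q$-spread and $V$ is an independent copy of $X_s$.

The proofs in~\cite{FKNP,PP} spend a fresh set like $V$ each time they halve $T$. We instead keep $V$ as a background and never use it up. Suppose that someone who sees only $T\cup V$ cannot tell that $y$ came from $T$. Then deleting $y$ from $T$ can be offset by adding $y$ at random, with probability $O(q)$.

We start from the basic lemma of~\cite{ALWZ,FKNP}. The formulation by resampling is due to Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, and the version for expectations is close to those of Rao~\cite{Rao} and Tao~\cite{Tao}.

\begin{lemma}\label{overlap}
With $A=T\cup V$, we have $\E\sum_{y\in T}\pr(y\in T\mid A)\le\E|T|/8$.
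\end{lemma}
\begin{proof}
Let $T'$ be a conditionally independent copy of $T$ given $A$, so the left side is $\E|T\cap T'|$. Let $\nu$ be the law of $T$. The density of $A$ with respect to $\mu_s$ is $f(B)=\sum_{I\sub B}\nu(I)s^{-|I|}$. For $I\cup I'\sub B$ with $f(B)>0$,
\[
\pr(T=I,\,T'=I',\,A=B)=\nu(I)\nu(I')s^{-|I|-|I'|}\mu_s(B)/f(B).
\]
Summing over $B$ gives
\[
\E\left[f(A)\,2^{8|T\cap T'|-|T|}\right]=\sum_I\nu(I)2^{-|I|}\sum_{I'}\nu(I')q^{-|I\cap I'|}\le1,
\]
since the inner sum is at most $\sum_{I''\sub I}q^{-|I''|}\pr(I''\sub T)\le2^{|I|}$. Now apply Jensen's inequality, noting that $\E\log f(A)$ is a relative entropy and so is nonnegative.
\end{proof}

\begin{lemma}\label{key}
For each $y\in X$ there are an event $G_y\sub\{y\in T\}$, determined by $T$, and functions $\phi_y,\psi_y$ of $(T,V)$, such that:
\begin{enumerate}
\item[(a)] $\sum_y\pr(G_y)\ge\E|T|/2$;
\item[(b)] $0\le\phi_y\le2$ and $\E[\phi_y\mid T]=\one_{G_y}$;
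\item[(c)] $0\le\psi_y\le2s$, and $\psi_y=0$ when $y\in T$;
\item[(d)] $\E[\psi_y\mid B_y]=\E[\phi_y\mid B_y]$, where $B_y=(T\cup V)\sm\{y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=\pr(y\in T\mid B_y)$, and let $H_y$ be the event $\{\alpha\le s(1-\alpha)\}$. Define
\[
G_y=\{y\in T\}\cap\{\pr(H_y\mid T)\ge1/2\}.
\]
The event $\{y\in V\}$ is independent of $(T,B_y)$. So on $\{y\in A\}$ we have $\pr(y\in T\mid A)=\alpha/(\alpha+s(1-\alpha))$, which exceeds $1/2$ when $H_y$ fails. Lemma~\ref{overlap} therefore gives $\sum_y\pr(y\in T,\,H_y^c)\le\E|T|/4$. Also $\pr(y\in T,\,G_y^c)\le2\pr(y\in T,\,H_y^c)$, and (a) follows.

With $0/0=0$, set
\[
\phi_y=\frac{\one_{G_y}\one_{H_y}}{\pr(H_y\mid T)},\qquad
\psi_y=\one_{y\notin T}\,\frac{\E[\phi_y\mid B_y]}{1-\alpha}.
\]
Then (b) is immediate. Since $H_y$ is determined by $B_y$, we have $\E[\phi_y\mid B_y]\le2\alpha\one_{H_y}\le2s(1-\alpha)$, which gives (c) and (d).
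\end{proof}

\section{Peeling}\label{peel}

Let $S_1,\ldots,S_k$ be independent and $q$-spread. Put $\lambda(y)=\sum_i\pr(y\in S_i)$ and $J=\lceil2L\rceil$, so that $2^{-J}\le e^{-L}$. We shrink sets $T_i\sub S_i$, starting from $T_i=S_i$. Each $T_i$ will always be a function of $S_i$, so the $T_i$ remain independent and $q$-spread.

Suppose some $T_i$ is nonempty with positive probability, and let $G_{i,y}$ be the events that Lemma~\ref{key} gives for $T_i$. By part (a) of that lemma there is a $y$ with
\[
\sum_i\pr(G_{i,y})\ge\frac12\sum_i\pr(y\in T_i)>0.
\]
Choose such a $y$ and \emph{visit} it: for each $i$, delete $y$ from $T_i$ if $G_{i,y}$ holds. The \emph{mass} of the visit is $\sum_i\pr(G_{i,y})$. Once $y$ has had $J$ visits we \emph{discard} it, deleting it from every $T_i$.

The sequence of visits depends only on the laws of the $S_i$, and it ends with all $T_i$ empty. Each visit to $y$ at least halves $\sum_i\pr(y\in T_i)$. So the masses $m_0(y),m_1(y),\ldots$ of the successive visits to $y$ satisfy
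\begin{equation}\label{mass}
m_j(y)\le2^{-j}\lambda(y)\quad\text{and}\quad\sum_jm_j(y)\le\lambda(y),
\end{equation}
and discarding $y$ has an effect with probability at most $\lambda(y)e^{-L}$.

Now add a background. Let $V_1,\ldots,V_n$ be copies of $X_s$, independent of each other and of the $S_i$, and let $W=\bigcup V_c$. Then $W$ has law $\mu_b$, where $b=1-(1-s)^n\le ns$.

Fix one visit to $y$, of mass $m$. Write $G_i,\phi_i,\psi_i$ for the objects that Lemma~\ref{key} gives for $T_i$ and $y$, and set
\[
G=\bigcup_iG_i,\qquad B=\Big(W\cup\bigcup_iT_i\Big)\sm\{y\},\qquad\Psi=\frac1n\sum_{i,c}\psi_i(T_i,V_c).
\]
Let $\chi$ be the indicator of the event that no $T_i$ contains $y$ after the visit. Note that $(G,B,\chi)$ is independent of $\{y\in W\}$. Also $\E\Psi=m$, by Lemma~\ref{key}(b,d).

\begin{lemma}\label{visit}
For any $[0,1]$-valued function $F$ of $B$ and any $\eps\in(0,1]$,
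\[
\E[F\chi\one_G]\le(1+\eps)\E[F\chi\Psi]+me^{-\eps^2n/8}.
\]
\end{lemma}
\begin{proof}
Let $\chi_i$ be the indicator that no $T_j$ with $j\ne i$ contains $y$ after the visit, and let $\bar\phi_i=n^{-1}\sum_c\phi_i(T_i,V_c)$. Condition on a value of $T_i$ for which $G_i$ holds. Then $\bar\phi_i$ is an average of $n$ independent $[0,2]$-valued variables of mean 1. By Hoeffding's inequality~\cite{Ho}, it is less than $1/(1+\eps)$ with probability at most $e^{-\eps^2n/8}$. Hence
\[
\E[F\chi\one_{G_i}]\le(1+\eps)\E[F\chi_i\bar\phi_i]+\pr(G_i)e^{-\eps^2n/8}.
\]
Now fix $c$ and condition on all the sets other than $T_i$ and $V_c$. Then $F\chi_i$ is a function of $(T_i\cup V_c)\sm\{y\}$, so Lemma~\ref{key}(d) gives
\[
\E[F\chi_i\phi_i(T_i,V_c)]=\E[F\chi_i\psi_i(T_i,V_c)]=\E[F\chi\psi_i(T_i,V_c)].
\]
The second equality holds because $\psi_i=0$ when $y\in T_i$. Average over $c$ and sum over $i$.
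\end{proof}

\section{Proof of Theorem~\ref{union}}\label{PU}

It is enough to show that
\begin{equation}\label{small}
\pr(S_1\cup\cdots\cup S_k\in\F)\le\mu_t(\F)+\delta\qquad\text{whenever }t\le1/2.
\end{equation}
To see this, replace $X$ by $X\times[\Lambda]$, give each element of each $S_i$ an independent uniform second coordinate, and replace $\F$ by the family of sets whose projection lies in $\F$. This divides $q$, $a$ and $t$ by $\Lambda$. For large $\Lambda$, \eqref{small} then gives the theorem with $p=1-(1-t/\Lambda)^\Lambda$, and we let $\Lambda\to\infty$.

So assume $t\le1/2$. For large $K$ this ensures that $s$, and the probabilities $\theta_j$ defined below, are at most $1/2$. Set
\[
n=\lceil12\eps^{-2}L\log(2k)\rceil\ge8\eps^{-2}L,
\]
and let $W$ be as in Section~\ref{peel}. Divide the $S_i$ into $\lceil k/n\rceil$ groups of size at most $n$, and peel the groups one after another.

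As we go we build a set $R$, initially empty. At the visit to $y$ of mass $m_j=m_j(y)$ (for the current group), we add $y$ to $R$ with probability $\theta_j=2s(1+\eps)z_j$, independently of everything else. Here, with $j_0=\lceil\log_2k\rceil$,
\[
z_j=\begin{cases}1+(1+\eps)m_j/(2s)+2L/\eps&\text{if }j\le j_0,\\
\min\{k,\ 3+2L/(j-j_0)\}&\text{if }j>j_0.\end{cases}
\]
Let $Y$ be the union of $W$, $R$ and the current sets $T_i$ from all groups.

\begin{claim}\label{step}
A visit of mass $m$, together with its addition to $R$, decreases $\pr(Y\in\F)$ by at most $3me^{-L}$.
\end{claim}
\begin{proof}
Say $m=m_j(y)$. Number the sets of the current group $1,\ldots,k'$, where $k'\le\min\{k,n\}$. Following Hoeffding's treatment of $U$-statistics~\cite{Ho}, write $\Psi/(2s)$ as the average over $c\in[n]$ of
\[
Z_c=\frac1{2s}\sum_{i=1}^{k'}\psi_i(T_i,V_{i+c}),
\]
with subscripts of $V$ taken mod $n$. Each $Z_c$ is a sum of at most $k$ independent $[0,1]$-valued variables. Its mean is $m/(2s)$, which is at most $2^{-j}k\le2^{j_0-j}$ by \eqref{mass}. So Lemma~\ref{tail} (or the bound $Z_c\le k$) and convexity give
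\begin{equation}\label{excess}
\E(\Psi-2sz_j)_+\le me^{-L}.
\end{equation}

Let $D$ be the union of the previous value of $R$ and the sets $T_i$ from the other groups. It is independent of the current group and of the $V_c$, so we may condition on it. Let $F$ be the indicator that $B\cup D\notin\F$ and $B\cup D\cup\{y\}\in\F$.

The visit decreases $\pr(Y\in\F)$ by exactly $(1-b)\E[F\chi\one_G]$. The addition to $R$ then increases it by $(1-b)\theta_j\E[F\chi]$. By Lemma~\ref{visit} and \eqref{excess},
\[
\E[F\chi\one_G]\le\theta_j\E[F\chi]+(1+\eps)me^{-L}+me^{-L},
\]
and the claim follows.
\end{proof}

By \eqref{mass}, the masses of all visits in all groups sum to at most $k\ell$, and the discards cost at most $k\ell e^{-L}$ in total. Initially $Y\supseteq\bigcup S_i$, and finally $Y=W\cup R$. So
\[
\pr(S_1\cup\cdots\cup S_k\in\F)\le\pr(W\cup R\in\F)+4k\ell e^{-L}\le\pr(W\cup R\in\F)+\delta.
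\]

The elements of $X$ lie in $W\cup R$ independently, and it remains to bound their probabilities. Since $J\le3L$,
\[
\sum_{d=1}^J\min\{k,\,3+2L/d\}\le3J+L+2L(1+\log3k)\le CL\log(2k).
\]
So for a group of size $k'$ and any $y$,
\[
\sum_j\theta_j\le(1+\eps)^2k'a+C\eps^{-1}qL\log(2k).
\]
There are at most $k/n+1$ groups, and therefore
\begin{align*}
\pr(y\in W\cup R)&\le ns+(1+\eps)^2ka+(k/n+1)C\eps^{-1}qL\log(2k)\\
&\le ka+C\eps kq+C\eps^{-2}qL\log(2k).
\end{align*}
Running the argument with $\eps/C$ in place of $\eps$ gives \eqref{small}.\qed

\section{Proof of Theorem~\ref{pack}}\label{PP}

Independent samples usually intersect, so Theorem~\ref{union} does not give disjoint sets. Here we run the peeling of a single set backwards. This builds the set while exposing little of $X_p$, and returns the background for further use. Exposing a random set adaptively and then bounding the total exposure of each element is the ``online sprinkling'' of Ferber and Vu~\cite{FV}.

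A \emph{search} is a procedure that may use auxiliary randomness and makes finitely many queries about the labels $\xi_x$. It keeps a \emph{depth} $\tau_x$ for each $x$, initially 0. A query increases $\tau_x$ for an $x$ not yet found, and reveals whether $\xi_x\le\tau_x$; if so, $x$ is \emph{found}. Given the history, the labels of the unfound elements are independent and uniform on the intervals $(\tau_x,1]$. So we can find $x$ with any conditional probability $\rho$ by increasing $\tau_x$ by at most $\rho$.

In this section $n=\lceil8L\rceil$ and $b=1-(1-s)^n$. We set $r=ns+4sJ\le CqL$ and assume $r\le1/4$.

\begin{lemma}\label{one}
Let $\nu$ be the law of a $q$-spread set of expected size at most $\ell$. There is a search that outputs independent sets $S\sim\nu$ and $W\sim\mu_b$ such that:
\begin{enumerate}
\item[(a)] the found set is contained in $S\cup W$, and equals it with probability at least $1-2\ell e^{-L}$;
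\item[(b)] $b\le\tau_x\le b+4su_x$, where $u_x\in[0,J]$ is a function of the history and, for $0\le\eta\le1/4$,
\[
\E e^{\eta u_x}\le\exp\left[\eta(1+11\eta)\pr(x\in S)/(4s)\right].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Peel a set with law $\nu$, and let $Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_f$ be the successive values of $T\cup W$, with one step for each visit or discard. Thus $Y_f\sim\mu_b$. We simulate sets with the laws of $Y_f,Y_{f-1},\ldots,Y_0$, in that order. To begin, raise all depths to $b$ and take the found set.

Suppose the step from $Y_i$ to $Y_{i+1}$ concerns $y$, and our current set is $B$. If $y\in B$, do nothing. Otherwise we must add $y$ with probability $\rho(B)=\pr(y\in Y_i\mid Y_{i+1}=B)$. Let $\rho^*=\min\{\rho,4s\}$ if the step is a visit, and $\rho^*=0$ if it is a discard. Query $y$ so as to find it with probability $\rho^*$, and add it if it is found. If it is not found, add it anyway with probability $(\rho-\rho^*)/(1-\rho^*)$, and call this a \emph{forgery}.

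The final set has the law of $Y_0$. We output $(S,W)$ drawn from $\nu\times\mu_b$ conditioned on $S\cup W$ being this set.

Consider a visit of mass $m$, and let $F=\one_{\rho(B)>4s}$. In the notation of Section~\ref{peel}, the probability of a forgery at this step is
\[
(1-b)\E[F\chi(\one_G-4s)]\le me^{-L}.
\]
This is Lemma~\ref{visit} with $\eps=1$, since $\Psi\le2s$ for a single set. Summing over visits, and adding $\ell e^{-L}$ for the discards, gives (a).

For (b), let $4sv_j$ be the value of $\rho^*$ used in undoing the visit of mass $m_j(x)$ (or 0 if $x$ is already present), and let $u_x=\sum_jv_j$. Then $v_j\in[0,1]$ and $\E v_j\le m_j(x)/(4s)$. Telescoping gives
\[
e^{\eta u_x}-1\le\sum_j\eta v_je^{\eta(j+1)}\le\eta\sum_jv_j+\eta^2\sum_j(j+1)e^{(j+1)/4}v_j.
\]
Now take expectations, and use \eqref{mass} and $\sum_{j\ge0}(j+1)e^{(j+1)/4}2^{-j}<11$.
\end{proof}

All depths in Lemma~\ref{one} are at most $r$. So the lemma also gives a coupling of $S\sim\nu$ with some $Z\sim\mu_r$ for which
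\begin{equation}\label{hide}
\pr(S\not\sub Z)\le2\ell e^{-L}.
\end{equation}

\begin{lemma}\label{lane}
Suppose $Mr\le1/4$. There is a search whose found set contains pairwise disjoint members of $\h_1,\ldots,\h_M$ with probability at least $1-4M\ell e^{-L}$, and whose depths satisfy
\[
\tau_x\le(1-r)^{-M}\Big(b+4s\sum_{i=1}^Mu_{i,x}\Big)\le\tfrac43Mr.
\]
Here $u_{i,x}$ is a function of the history, with the law of the $u_x$ that Lemma~\ref{one} gives for $S_i$.
\end{lemma}
\begin{proof}
We use induction on $M$, the case $M=1$ being Lemma~\ref{one}. Run the search of that lemma for $S_1$, obtaining $S$, $W$ and depths $\tau_x$. Given $S$, use fresh randomness to draw $Z$ according to the coupling \eqref{hide}. Then $Z\sim\mu_r$ is independent of $W$.

We now make new labels. Using auxiliary randomness, let $\xi'_x$ be uniform on $[0,b]$ for $x\in W$, and uniform on $(b,1]$ for $x\in S\sm W$. Every other $x$ is unfound, and for these we set
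\[
\xi'_x=b+(1-b)\frac{\xi_x-\tau_x}{1-\tau_x}.
\]
Given the history and $S,W,Z$, the $\xi'_x$ are independent, and the law of $\xi'_x$ depends only on whether $x\in W$. So the $\xi'_x$ are independent and uniform on $[0,1]$, and are independent of $Z$. It follows that
\[
\zeta_x=\begin{cases}(1-r)\xi'_x&\text{if }x\notin Z,\\1-r\xi'_x&\text{if }x\in Z\end{cases}
\]
are also independent uniform labels.

Run the inductive search for $\h_2,\ldots,\h_M$ on $\zeta$. Its depths $\tau'_x$ are at most $1/3<1-r$, so it finds nothing in $Z$. A query ``$\zeta_x\le t$?'' can be answered without looking at $\xi$ unless $x\notin S\cup W\cup Z$ and $t/(1-r)\ge b$. In that case it asks whether
\[
\xi_x\le\tau_x+\frac{1-\tau_x}{1-b}\left(\frac t{1-r}-b\right),
\]
and the right side is at most $\tau_x-b+t/(1-r)$. So the two stages together form a search on $\xi$. Its depth at $x$ is at most $4su_{1,x}+\max\{b,\tau'_x/(1-r)\}$, which gives the stated bound.

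With probability at least $1-4\ell e^{-L}$, the first stage finds all of $S\cup W$ and $S\sub Z$. In that event, everything found in the second stage is found by the combined search and lies outside $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}(ii)]
We may assume $\eps\ge1/k$, since smaller $\eps$ follow from $\eps=1/k$ by increasing $K$. Set
\[
N=\lceil\sqrt{k/\eps}\,\rceil,\qquad M=\lceil\sqrt{k\eps}\,\rceil,\qquad\eta=\eps/11.
\]
Then $k\le NM\le4k$, so for large $K$ we have $NMr\le1/4$. Divide $[k]$ into $N$ parts of size at most $M$.

Let $w=2Mr$. For part $i$, run the search of Lemma~\ref{lane} on the labels $\xi_x-(i-1)w\pmod1$, with its own auxiliary randomness. This search depends on $\xi$ only through the labels in $I_i=((i-1)w,iw]$. The $I_i$ are disjoint, so the found sets are disjoint. All $N$ searches succeed with probability at least $1-4k\ell e^{-L}$.

We next combine these into one search. Run them in turn, omitting queries about elements already found, whose answers are known to be negative. Each remaining query asks whether $\xi_x$ lies in an interval disjoint from those asked about before. If the new interval has length $h$ and the earlier ones at $x$ have total length $h'$, the answer is positive with conditional probability $h/(1-h')$, wherever the intervals lie.

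So the law of the whole process is unchanged if, for each $x$, we lay the intervals end to end from 0. This gives a single search with depths
\[
\sigma_x\le\gamma(Nb+4sU_x),\qquad\sigma_x\le Nw\le1/2,
\]
where $U_x=\sum_{i=1}^ku_{i,x}$ and $\gamma=(1-r)^{-M}\le1+1/(3N)$. It remains to show that this search is unlikely to find anything outside $X_p$.

Fix $x$. Set $\alpha=\eta/(2M)$ and $\beta=(1+\eps)\lambda(x)/(4s)$, where $\lambda(x)=\sum_i\pr(x\in S_i)\le ka$. Working with the original intervals $I_i$, condition on the auxiliary randomness and apply Lemma~\ref{BL} across the parts. Then average, and apply H\"older's inequality within each part and Lemma~\ref{one}(b). This gives
\[
\E e^{\alpha U_x}\le\prod_{i=1}^k\left(\E e^{\eta u_{i,x}}\right)^{1/(2M)}\le e^{\alpha\beta}.
\]
For $U,z\ge0$ we have $(U-z)_+\le\alpha^{-1}e^{-\alpha z}(e^{\alpha U}-1)$. With $z=\beta+L/\alpha$, it follows that $\E(U_x-z)_+\le\beta e^{-L}$. Moreover, for large $K$,
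\[
\gamma(Nb+4sz)\le(1+\eps)ka+Cq(N+M/\eps)L\le p.
\]
Since $\sigma_x\le1/2$, summing over the queries at $x$ gives
\[
\pr(x\text{ is found and }\xi_x>p)\le2\E(\sigma_x-p)_+\le8s\gamma\beta e^{-L}\le6\lambda(x)e^{-L}.
\]
As $\sum_x\lambda(x)\le k\ell$, the total failure probability is at most $10k\ell e^{-L}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}(i)]
Let $K_0\ge1$ be a constant for which (ii) holds. Set
\[
\eps=\min\{1,Lk^{-1/3}\},\qquad k_0=\min\left\{k,\ \left\lceil\frac{k^{2/3}}{2K_0\eps}\right\rceil\right\}.
\]
Then $k_0L\le(k+k^{2/3}L)/(2K_0)+L$. Since $q(k+Kk^{2/3}L)\le1$, this gives $k_0qL\le1/K_0$ for large $K$.

Divide $[k]$ into at most $2k/k_0$ groups of size at most $k_0$. Apply (ii) to each group, using error probability $\delta k'/k$ for a group of size $k'$, so that $L$ is unchanged. The densities required sum to at most
\[
kq+\eps kq+\frac{2K_0qkL}{\sqrt{\eps k_0}}\le q(k+Kk^{2/3}L),
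\]
because $\eps k\le k^{2/3}L$ and $\eps k_0\ge k^{2/3}/(2K_0)$. So each group can be given its own part of $X_p$.
\end{proof}

\section{Applications}\label{apps}

We first consider packings in the binomial random $r$-graph $\h^r_{n,p}$; the letters $r$ and $n$ now have their usual meanings. An $r$-graph is a \emph{forest} if its edges can be ordered so that each meets the union of its predecessors in at most one vertex. Perfect matchings and spanning trees are examples.

\begin{corollary}\label{forests}
Fix $r\ge2$ and $d,c>0$. Let $H$ be an $r$-uniform forest on $[n]$ with maximum degree at most $d$ and $m\ge cn$ edges. Suppose that $pn^{r-1}\gg\log n\log\log n$ if $r\ge3$, and that $pn\gg\log^2n$ if $r=2$. Then with probability $1-o(1)$, $\h^r_{n,p}$ contains $(1-o(1))p\binom nr/m$ edge-disjoint copies of $H$.
\end{corollary}

Such copies cover almost all edges of $\h^r_{n,p}$. For spanning $H$, the condition $pn^{r-1}=\Omega(\log n)$ is needed even for one copy. Ferber and Vu~\cite{FV} proved this for perfect matchings, and Ferber and Samotij~\cite{FS} for trees in graphs (allowing growing degrees), in both cases with a larger power of $\log n$.

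\begin{proof}
As in~\cite[Section~7]{FKNP}, a uniformly random copy of $H$ is $q$-spread with $q=e^r(r-1)!\,dn^{-(r-1)}$. Indeed, take a forest with $f$ edges and no isolated vertices. A uniformly random map of its vertices into $[n]$ sends all its edges to edges of $H$ with probability at most $((r-1)!\,dn^{-(r-1)})^f$, and is injective with probability at least $e^{-rf}$.

Let $a=m/\binom nr=\Theta(q)$, $\ell=m$ and $\delta=1/n$, and fix a small $\eps>0$. We claim that, for a suitable $k$ and some $p_0=(1+O(\eps))ka$, the hypergraph $\h^r_{n,p_0}$ contains $k$ edge-disjoint copies of $H$ with probability $1-o(1)$.

For $r=2$, this is Theorem~\ref{pack}(ii) with $k=\lceil C_\eps\log^2n\rceil$. For $r\ge3$, let $k=\lceil C_\eps\log n\log\log n\rceil$. Then $k$ independent copies are edge-disjoint except with probability at most $k^2ma=o(1)$. So the claim follows from Theorem~\ref{union}, applied to the property of containing $k$ edge-disjoint copies.

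Finally, split $\h^r_{n,p}$ into $\lfloor p/p_0\rfloor\to\infty$ parts of density $p_0$, and a remainder. By Markov's inequality, with probability $1-o(1)$ all but an $o(1)$ fraction of the parts contain $k$ such copies. As $\eps$ is arbitrary, the result follows.
\end{proof}

A \emph{$k$-sunflower} is a family of $k$ distinct sets whose pairwise intersections are all equal.

\begin{corollary}\label{sun}
There is a universal $K$ such that every family of more than $(k+Kk^{2/3}\log(2k\ell))^\ell$ distinct $\ell$-sets contains a $k$-sunflower.
\end{corollary}
\begin{proof}
Call the family $\h$ and the bound $\kappa^\ell$. Let $I$ be maximal among the sets contained in at least $\kappa^{-|I|}|\h|$ members of $\h$. Then $|I|<\ell$, and $S\sm I$ is $\kappa^{-1}$-spread when $S$ is uniform among the members containing $I$. Apply Theorem~\ref{pack}(i) with $p=1$ and $\delta=1/2$.
\end{proof}

The transversals of $\ell$ blocks of size $k-1$ contain no $k$-sunflower, so the base $(1+o(1))k$ is asymptotically optimal for $k\gg\log^3\ell$. Bell, Chueluecha and Warnke~\cite{BCW} obtained the base $O(k\log\ell)$, and Kostochka, R\"odl and Talysheva~\cite{KRT} found the asymptotics for fixed $\ell$. For fixed $k$, the recent proof of the Erd\H{o}s--Rado conjecture~\cite{OAI2} gives a much stronger bound than ours. We have not compared its dependence on $k$ with Corollary~\ref{sun}.

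\section{Concluding remarks}\label{end}

\noindent\textbf{A.}
Random transversals and Poisson tail bounds suggest the following optimal form of our results, which we have not been able to prove.

\begin{conjecture}\label{conj}
Theorem~\ref{union} holds with $t=q(k+K\sqrt{kL}+KL)$, and Theorem~\ref{pack} holds whenever $1\ge p\ge q(k+K\sqrt{kL}+KL)$.
\end{conjecture}

The first half would remove the factor $\log(2k)$ from Theorem~\ref{main}, making it tight up to a constant for every $k$.

\hd{B.}
The factor $\log(2k)$ arises because Section~\ref{PU} allows separately for a large deviation at each visit. Lemma~\ref{one}(b) shows that for a single set, the total cost of all visits to an element has an exponential tail. We do not know how to add up such costs for sets that share a background. Section~\ref{PP} avoids the issue by using $N$ backgrounds, and this accounts for its weaker error term.

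\hd{C.}
In Theorem~\ref{main}, $|X|$ enters only as a bound on the expected sizes of the $S_i$. For $k=1$ it can be replaced by $\ell(\F)$, since $S_1$ can be shrunk to a minimal member of $\F$ or to $\emptyset$. We do not know whether this replacement is possible for all $k$.

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{AHPT} R. Ascoli, X. He, J. Park and M. Talagrand, \emph{A reformulation of the discrete Convexity Conjecture via $k$-thresholds}, arXiv:2608.11183.
\bibitem{Bell} T. Bell, \emph{The Park--Pham theorem with optimal convergence rate}, Electron. J. Combin. 30 (2023).
\bibitem{BCW} T. Bell, S. Chueluecha and L. Warnke, \emph{Note on sunflowers}, Discrete Math. 344 (2021), 112367.
\bibitem{CC} M. Campos and X. Cheng, \emph{Containers meets Park--Pham}, arXiv:2612.07914.
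\bibitem{CLL} E. Carlen, E. Lieb and M. Loss, \emph{An inequality of Hadamard type for permanents}, Methods Appl. Anal. 13 (2006).
\bibitem{FW} X. Fang and T. Wang, \emph{A note on a result of Chen Li: the thinning problem via the kernel method}, arXiv:2609.18458.
\bibitem{FS} A. Ferber and W. Samotij, \emph{Packing trees of unbounded degrees in random graphs}, J. Lond. Math. Soc. 99 (2019).
\bibitem{FV} A. Ferber and V. Vu, \emph{Packing perfect matchings in random hypergraphs}, Random Structures Algorithms 52 (2018).
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021), 475--495.
\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.
\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{KK} J. Kahn and G. Kalai, \emph{Thresholds and expectation thresholds}, Combin. Probab. Comput. 16 (2007).
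\bibitem{KRT} A. Kostochka, V. R\"odl and L. Talysheva, \emph{On systems of small sets with no large $\Delta$-subsystems}, Combin. Probab. Comput. 8 (1999).
\bibitem{Li} C. Li, \emph{On $p$-spread measures}, arXiv:2609.08967.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, preprint, 2022.
\bibitem{OAI1} OpenAI, \emph{Integral and fractional expectation thresholds are equivalent}, preprint, September 2026, github.com/openai/math.
\bibitem{OAI2} OpenAI, \emph{An exponential bound for sunflowers}, preprint, November 2026, github.com/openai/math.
\bibitem{PP} J. Park and H. T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. 37 (2024).
\bibitem{Rao} A. Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020).
\bibitem{Sh} C. Shangguan, \emph{Thresholds and spread in set systems of bounded VC-dimension}, arXiv:2609.30263.
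\bibitem{Tal} M. Talagrand, \emph{Are many small sets explicitly small?}, Proc. 42nd ACM STOC (2010), 13--36.
\bibitem{Tao} T. Tao, \emph{The sunflower lemma via Shannon entropy}, blog post, 2020.
\end{thebibliography}

\end{document}
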